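# A short proof that Eulerian triangulations of the torus with representativity at least 9 are 4-colorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briański, Král', Lamaison and Shu proved that every Eulerian triangulation of the torus with representativity at least 10 is 4-colorable. We give a short, self-contained proof, which also lowers the bound to 9. The coloring comes from a shortest-path formula in the universal cover, reduced modulo 3 or 4.

## 1. Introduction

A triangulation is *Eulerian* if all its degrees are even. Its *representativity* is the least number of times a non-contractible closed curve meets the graph. Hutchinson, Richter and Seymour [6] proved a conjecture of Collins and Hutchinson [3]: on each orientable surface, Eulerian triangulations of sufficiently large representativity are 4-colorable.

For the torus, the best previous bound we know is due to Briański, Král', Lamaison and Shu [2], who proved that representativity 10 suffices. They also showed that a 5-chromatic example from the classification of Yeh and Zhu [10] has representativity 7. They conjectured that 8 suffices, and described an obstacle to reaching 9 by their method.

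**Theorem.** *Every Eulerian triangulation of the torus with representativity at least 9 is 4-colorable.*

**What is new.** Both the proof and the constant 9 are new. The conjectured bound 8 is not proved here.

The proof in [2] finds four disjoint cycles in a suitable homotopy class and cuts along one of them. It then completes the resulting cylinder to a plane Eulerian triangulation and recolors band by band. Finding the cycles takes a case analysis in three real parameters and two theorems of Schrijver [8, 9]: a criterion for disjoint cycles, and a sharp inequality in the geometry of numbers.

We use none of these steps. The coloring is given by one formula (Lemma 1), and the case analysis is replaced by one inequality about a line segment. The only background needed is elementary topology: covering spaces, and the fact that a simple closed curve on a cylinder has winding number $0$ or $\pm1$.

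**Credit for ideas.** The monodromy of the local 3-coloring is classical [5] and also underlies [2, 6]. Coloring by distances modulo $k$ goes back to Minty [7], and related methods on surfaces appear in [1, 4]. The convex set $P$ below is essentially Schrijver's polygon, also used in [2]. Lemma 2(a) is a known property of it, which we prove from scratch. The basis in Lemma 3 is the usual reduced basis of a lattice.

## 2. Setup

Let $G$ be an Eulerian triangulation of $\mathbb R^2/\Lambda$, where $\Lambda=\mathbb Z^2$, with representativity at least 9. A non-contractible closed walk contains a non-contractible cycle, and a cycle can be pushed off its edges to meet $G$ only in its vertices. So every non-contractible closed walk in $G$ has length at least 9.

Let $\tilde G$ be the lift of $G$ to the plane. It has a proper 3-coloring, unique up to renaming the colors. Indeed, the colors on one face force those on the adjacent faces. Going once around a vertex restores the original colors, because the degree is even. As the plane is simply connected, no conflict arises.

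The translations in $\Lambda$ therefore permute the three color classes. They induce an abelian subgroup of $S_3$, of order $p\le3$. If $p=1$, then $G$ is 3-colorable, so assume $p\in\{2,3\}$. Then $p$ of the classes are permuted cyclically. Let $V$ be their union, and label these classes by $\mathbb Z_p$. This gives a map $c:V\to\mathbb Z_p$ and a nonzero homomorphism $\tau:\Lambda\to\mathbb Z_p$ with
$$c(v+\lambda)=c(v)+\tau(\lambda)\qquad(v\in V,\ \lambda\in\Lambda).$$

Define a $\Lambda$-invariant digraph $D$ on $V$, with an arc $u\to v$ whenever $uv$ is an edge of $\tilde G$ and $c(v)=c(u)+1$. A directed walk from $u$ to $v$ has length congruent to $c(v)-c(u)$ modulo $p$.

Every edge with both ends in $V$ carries an arc (two opposite arcs if $p=2$). Each face contributes a directed cycle of length $p$, and these cycles cover $D$. The cycles of adjacent faces share a vertex, so $D$ is strongly connected.

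Write $d$ for distance in $\tilde G$ and $\vec d$ for directed distance in $D$. Fix $o\in V$ with $c(o)=0$. Define two convex sets of linear forms $\varphi:\mathbb R^2\to\mathbb R$:
$$
\begin{aligned}
P&=\{\varphi:\ \varphi(\lambda)\le d(o,o+\lambda)\text{ for all }\lambda\in\Lambda\},\\
Q&=\{\varphi:\ \varphi(\lambda)\le \vec d(o,o+\lambda)\text{ for all }\lambda\in\Lambda\}.
\end{aligned}
$$
Clearly $P\subseteq Q$, and $P$ is compact with $P=-P$. The edges of $\tilde G$ have bounded Euclidean diameter, so $d(o,o+\lambda)\ge\varepsilon|\lambda|$ for some $\varepsilon>0$. Hence $P$ contains a neighborhood of $0$, and it is the unit ball of a norm $\|\cdot\|$.

A linear form is *integral* if it takes integer values on $\Lambda$. A vector of $\Lambda$ is *primitive* if it belongs to a basis of $\Lambda$.

## 3. Two lemmas on distances

**Lemma 1.** *If $4\psi\in Q$ for some integral form $\psi$ with $\psi\equiv\tau\pmod p$, then $G$ is 4-colorable.*

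*Proof.* Put $\varphi=(p+1)\psi$. Then $\varphi\in Q$ by convexity, and $\varphi\equiv\tau\pmod p$. For $v\in V$ define
$$h(v)=\min_{\lambda\in\Lambda}\ \bigl(\varphi(\lambda)+\vec d(o+\lambda,v)\bigr).$$
The minimum exists, because the terms are integers and
$$-\varphi(\lambda)\le\vec d(o+\lambda,o)\le \vec d(o+\lambda,v)+\vec d(v,o).$$
Every term is congruent to $c(v)$ modulo $p$, and hence so is $h(v)$. Also $h(v+\lambda)=h(v)+\varphi(\lambda)$, so $h$ is $\Lambda$-invariant modulo $p+1$.

Let $u\to v$ be an arc. It lies on a directed cycle of length $p$, so
$$1-p\le h(v)-h(u)\le 1.$$
This difference is $1$ modulo $p$, so it equals $1$ or $1-p$. Neither value is divisible by $p+1$. Thus $h \bmod (p+1)$ is a $\Lambda$-invariant proper coloring of $\tilde G[V]$.

If $p=3$, every vertex is now colored. If $p=2$, give a fourth color to the remaining color class, which is independent and $\Lambda$-invariant. In both cases the coloring descends to $G$. ∎

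**Lemma 2.** *Let $e\in\Lambda$ be primitive.*

*(a) Some $\varphi\in P$ has $\varphi(e)=9$.*

*(b) If $p=3$ and $\tau(e)=2$, then some $\varphi\in Q$ has $\varphi(e)=11$.*

*Proof.* For (a), put $\ell(\lambda)=d(o,o+\lambda)$ and $k=9$. For (b), put $\ell(\lambda)=\vec d(o,o+\lambda)$ and $k=11$, and read "walk" as "directed walk". In both cases $\ell$ is subadditive.

A walk from any vertex $v$ to $v+e$ has length at least $k$. Indeed, it projects to a non-contractible closed walk of $G$, so its length is at least 9. In case (b) its length is also $2$ modulo $3$.

Now take a walk from $o$ to $o+ne$, where $n>0$. It projects to a closed walk with winding number $n$ on the cylinder $\mathbb R^2/\mathbb Ze$. Split this closed walk into closed walks without repeated vertices. Each piece has winding number $0$ or $\pm1$, so at least $n$ pieces have winding number $1$. Each of these has length at least $k$, by the previous paragraph. Hence $\ell(ne)\ge kn$. This also holds trivially for $n\le0$.

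We finish with the usual Hahn–Banach step. Choose coordinates on $\Lambda$ with $e=(1,0)$. The function $\rho(m,n)=\ell(m,n)-km$ is subadditive, and it is nonnegative when $n=0$. So for all integers $m,m'$ and all positive integers $n,n'$,
$$n'\rho(m,n)+n\rho(m',-n')\ \ge\ \rho(n'm+nm',0)\ \ge\ 0.$$
Therefore there is a real number $\theta$ such that, for all such $m,m',n,n'$,
$$-\frac{\rho(m',-n')}{n'}\le\theta\le\frac{\rho(m,n)}{n}.$$
The form $\varphi(m,n)=km+\theta n$ satisfies $\varphi\le\ell$ on $\Lambda$ and $\varphi(e)=k$. ∎

## 4. Finding the form $\psi$

We use the following observation. Suppose a convex set in $\mathbb R^2$ misses the quadrant $[4,\infty)^2$ and contains points $(x,y)$ and $(x',y')$ with $x\ge4$ and $y'\ge4$. Then
$$y<4,\qquad x'<4,\qquad (x-4)(y'-4)<(4-y)(4-x').\tag{$*$}$$
The first two inequalities are immediate. For the third, average the two points with weights $4-x'$ and $x-4$. The first coordinate of the average is 4, so its second coordinate is less than 4, which is the claim.

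**Lemma 3.** *The lattice of integral forms has a basis $f,g$ such that $4f$, $4g$ and $4(f-g)$ lie in $P$.*

*Proof.* Choose a basis $f,g$ minimizing $\|f\|+\|g\|$. Either member can be replaced by $f\pm g$, so
$$\|f\|,\ \|g\|\ \le\ \|f\pm g\|.$$
As we may change the sign of $g$, it suffices to show that $4(f+g)$ or $4(f-g)$ lies in $P$. Suppose neither does.

Write $(x,y)$ for $xf+yg$. If $x\ge y\ge4$, then
$$\|xf+yg\|\ \ge\ x\|f+g\|-(x-y)\|g\|\ \ge\ y\|f+g\|\ >\ 1.$$
The case $y\ge x\ge4$ is symmetric, so $P$ misses $[4,\infty)^2$. Lemma 2(a), applied to the two vectors of the dual basis, gives points $(9,s)$ and $(t,9)$ of $P$. By $(*)$,
$$25<(4-s)(4-t).$$
With respect to the basis $f,-g$, the set $P=-P$ contains $(9,-s)$ and $(-t,9)$, and the same argument gives
$$25<(4+s)(4+t).$$
All four factors are positive by $(*)$. Multiplying gives $625<(16-s^2)(16-t^2)\le256$, a contradiction. ∎

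**Proof of the Theorem.** Suppose $G$ is not 4-colorable. Let $e_1,e_2$ be the basis of $\Lambda$ dual to the basis $f,g$ of Lemma 3, and put $e_3=-e_1-e_2$. Write each form $\varphi$ as the triple $(\varphi(e_1),\varphi(e_2),\varphi(e_3))$, which has sum zero. By Lemma 3 and symmetry, $P$ contains all six permutations of $(4,-4,0)$.

Likewise, $\tau$ is a nonzero triple over $\mathbb Z_p$ with sum zero. If it has a zero entry, then it is congruent to a permutation of $(1,-1,0)$, and Lemma 1 colors $G$. So it has no zero entry, which forces $p=3$ and $\tau=\pm(1,1,1)$. Negating all the $e_i$ if necessary, assume $\tau=(1,1,1)$.

Since $(1,1,-2)\equiv\tau\pmod 3$, Lemma 1 shows that $Q$ contains no permutation of $(4,4,-8)$. It follows that
$$\text{no point of $Q$ has two coordinates that are at least 4.}\tag{$**$}$$
Indeed, suppose for instance that $\varphi=(4+a,\,4+b,\,-8-a-b)\in Q$ with $a,b\ge0$. Averaging $\varphi$, $(0,4,-4)$ and $(4,0,-4)$ with weights $4,a,b$ gives $(4,4,-8)\in Q$, a contradiction.

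For each $i$, the convex set $\{\varphi\in Q:\varphi(e_i)\le-8\}$ is nonempty by Lemma 2(a). At each of its points the other two coordinates sum to at least 8. By $(**)$ they are unequal, and the larger one exceeds 4. By convexity, the larger one is in the same position $\sigma(i)\ne i$ throughout the set. Three indices cannot be split into pairs, so $\sigma(\sigma(i))\neq i$ for some $i$. Renumber the $e_i$ so that $\sigma(1)=2$ and $\sigma(2)=3$.

Lemma 2(a) for $-e_1$ and Lemma 2(b) for $-e_2$ now give points
$$\alpha=(-9,\ 9-s,\ s)\in P,\qquad \beta=(t,\ -11,\ 11-t)\in Q,$$
where $9-s>4$ and $11-t>4$ by our numbering. By $(**)$ we have $s,t<4$. Also $-\alpha=(9,\ s-9,\ -s)\in P\subseteq Q$.

By $(**)$, we may apply $(*)$ to $Q$ in any two coordinates. Apply it to $-\alpha,\beta$ in coordinates 1 and 3, and to $\alpha,\beta$ in coordinates 2 and 3:
$$5(7-t)<(4+s)(4-t),\qquad (5-s)(7-t)<15(4-s).$$
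These inequalities rearrange to
$$15<(s-1)(4-t),\qquad 15<(5-s)(8+t).$$
Since $s,t<4$, all four factors are positive. Multiplying and using the AM–GM inequality, we obtain
$$225<(s-1)(5-s)\cdot(4-t)(8+t)\le 2^2\cdot6^2=144.$$
This contradiction proves the Theorem. ∎

**Remark.** The improvement from 10 to 9 comes from orienting the edges. The length of a directed closed walk is determined modulo 3 by its homotopy class, which rounds 9 up to 11 in Lemma 2(b). With 9 in place of 11 in $\beta$, the two final applications of $(*)$ would be satisfied by $s=3$, $t=0$.
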